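\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Robust Recovery of a Stream of Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bendory, Dekel and Feuer showed that $\ell_1$ minimization recovers the delays and amplitudes of well separated pulses, with an error proportional to the noise level. We give a short proof that constructs no dual certificate and inverts no matrix. The separation it requires does not depend on the sampling rate, and the same argument gives exact recovery from noiseless data in every dimension. We also show that a bound on the side lobes of the pulse, used tacitly in the original proof, is needed for the finer of its two error estimates but not for the other.
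\end{abstract}

\section{Introduction}

A stream of pulses is a signal
\begin{equation}\label{eq:model}
y(t)=\sum_m c_mK_\sigma(t-t_m)=(K_\sigma*x)(t),\qquad x=\sum_m c_m\delta_{t_m},
\end{equation}
where $K_\sigma(t):=K(t/\sigma)$ is a known pulse and the real amplitudes satisfy $\sum_m|c_m|<\infty$. Such signals describe the echoes recorded in ultrasound and radar. The task is to find the delays $T:=\{t_m\}$ and the amplitudes from $y$, or from noisy samples of $y$.

Bendory, Dekel and Feuer \cite{BDF} proved that convex optimization does this robustly when the delays are separated and the pulse is localized and concave near its peak. Their proof adapts the dual certificate method of Cand\`es and Fernandez-Granda \cite{CF14}. It solves a block linear system, by means of Schur complements, to obtain a combination of translates of $K$ and $K'$ that interpolates given signs on $T$ with zero slope. It then bounds this function near $T$ and far from $T$, and converts these bounds into an error estimate. The later accounts \cite{B15,BBADF} rely on the same construction, and we know of no shorter proof. Certificates are also the basis of the results of Bernstein and Fernandez-Granda \cite{BF} on nonuniform samples, and of Poon, Keriven and Peyr\'e \cite{PKP} on general kernels in any dimension.

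We work directly with the error $h=\hat x-x$ of the estimate $\hat x$. Cut the line into cells, one for each delay, and let $L$ be the total size of the few samples that each cell's share of $h$ produces near its own delay. Since the pulse is peaked, $L$ controls the error. Since it decays, the interference between cells is at most a small multiple of $L$. Hence $L$ is controlled by the noise.

Several ingredients are borrowed. The comparison of $h$ on and off the support is standard in compressed sensing \cite{CRT}. On a fixed grid, Dossal and Mallat \cite{DM} obtained recovery of separated spikes by bounding the interference between atoms, building on the criterion of Tropp \cite{Tropp}. Splitting an integral against $h$ by Taylor's formula into two signed local terms and a quadratic remainder comes from Cand\`es and Fernandez-Granda \cite{CF13} and Tang, Bhaskar and Recht \cite[Lemma 1]{TBR}, who bound the terms by certificates. The use of two samples near each spike is due to \cite{BF}. What we add is that these terms can be bounded by one another, so that no certificate is needed. No result of these papers is used in our proofs.

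Section \ref{sec:main} states the theorems and compares them with \cite{BDF}. Section \ref{sec:proofs} contains the proofs. Section \ref{sec:examples} gives examples showing that the constants are sharp, and Section \ref{sec:conclusions} concludes.

\section{Main Results}\label{sec:main}

We write $\mathcal M(\R^d)$ for the finite signed Borel measures on $\R^d$, and $\|h\|:=|h|(\R^d)$ for the total variation norm. For a discrete measure this is the $\ell_1$ norm of its amplitudes. The set $T$ of delays is nonempty and may be infinite. The next two definitions are those of \cite{BDF}, except that we drop the assumptions made there on the third derivative.

\begin{definition}\label{def:sep}
The set $T\subset\R$ is $\nu$-separated at scale $\sigma$ if $|t_i-t_j|\ge\nu\sigma$ whenever $i\ne j$.
\end{definition}

\begin{definition}\label{def:adm}
A real, even function $K\in\mathcal C^2(\R)$ is an admissible kernel if the following hold.
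\begin{enumerate}
\item \underline{Global property:} $|K^{(\ell)}(t)|\le C_\ell/(1+t^2)$ for $\ell=0,1,2$ and some constants $C_\ell$.
\item \underline{Local property:} For some $\varepsilon,\beta>0$, we have $K(t)>0$ and $K''(t)<-\beta$ when $|t|\le\varepsilon$, and $K(t)<K(\varepsilon)$ when $|t|>\varepsilon$.
\end{enumerate}
\end{definition}

We regard $\varepsilon$ and $\beta$ as fixed along with $K$. The noiseless result is Theorem 2.7 of \cite{BDF}.

\begin{theorem}\label{th:exact}
For every admissible kernel $K$ there is $\nu>0$ with the following property. If $\sigma>0$ and $T$ is $\nu$-separated at scale $\sigma$, then the measure $x$ in \eqref{eq:model} is the only solution of
\begin{equation}\label{eq:tv}
\min_{\tilde x\in\mathcal M(\R)}\|\tilde x\|\quad\text{subject to}\quad K_\sigma*\tilde x=y.
\end{equation}
\end{theorem}

In $d$ variables, let $|z|:=\max_i|z_i|$ and let $e_1,\dots,e_d$ be the coordinate vectors. For $\sigma\in(0,\infty)^d$ put $z/\sigma:=(z_1/\sigma_1,\dots,z_d/\sigma_d)$ and $K_\sigma(z):=K(z/\sigma)$. Separation now means $|(t_i-t_j)/\sigma|\ge\nu$ for $i\ne j$.

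\begin{definition}\label{def:admd}
A real function $K\in\mathcal C^2(\R^d)$, even in each variable, is admissible if the following hold.
\begin{enumerate}
\item \underline{Global property:} $K$ and its derivatives of order at most two are $O((1+|z|)^{-d-1})$.
\item \underline{Local property:} For some $\varepsilon,\beta>0$ and every $i$, we have $K(\varepsilon e_i)>0$, $\partial_i^2K(z)<-\beta$ when $|z|\le\varepsilon$, and $K(z)<K(\varepsilon e_i)$ when $|z_i|>\varepsilon$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:multi}
Theorem \ref{th:exact} holds on $\R^d$, for every $d$ and every kernel that is admissible in the sense of Definition \ref{def:admd}.
\end{theorem}

The case $d=2$ contains Theorem 2.11 of \cite{BDF}.

We turn to noisy samples of a univariate signal. Suppose that the delays lie on the grid $\Z/N$, regard $x$ as a sequence in $\ell_1(\Z)$, and put $K_\sigma[k]:=K_\sigma(k/N)$. The data are
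\begin{equation}\label{eq:noisy}
y=K_\sigma*(x+n),\qquad \|K_\sigma*n\|_1\le\delta,
\end{equation}
where the convolution is discrete. The estimate $\hat x$ is any solution of
\begin{equation}\label{eq:l1}
\min_{\tilde x}\|\tilde x\|_1\quad\text{subject to}\quad\|y-K_\sigma*\tilde x\|_1\le\delta .
\end{equation}
The main theorem is the following.

\begin{theorem}\label{th:robust}
For every admissible kernel $K$ there is $\nu_0>0$, independent of $N$ and $\sigma$, with the following property. Let $T$ be $\nu$-separated at scale $\sigma$, with $\nu\ge\nu_0$, and put $\gamma:=\max\{N\sigma,\varepsilon^{-1}\}$. Then every solution of \eqref{eq:l1} satisfies
\begin{equation}\label{eq:16}
\|\hat x-x\|_1\le\frac{16\gamma^2}{\beta}\,\delta .
\end{equation}
If the kernel also obeys the side lobe condition
\begin{equation}\label{eq:lobe}
|K(t)|\le K(\varepsilon)\qquad\text{for }|t|>\varepsilon,
\end{equation}
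as every nonnegative admissible kernel does, then
\begin{equation}\label{eq:8}
\|\hat x-x\|_1\le\frac{8\gamma^2}{\beta}\,\delta .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 2.12 of \cite{BDF} makes two assertions. One is \eqref{eq:16} for sufficiently large $\nu$. The other, under separation with a kernel-dependent constant, is the finer estimate
\begin{equation}\label{eq:fine}
\|\hat x-x\|_1\le\frac{72K(0)|K''(0)|\gamma^2}{9\beta K(0)|K''(0)|-D_1\nu^{-2}-D_2\nu^{-4}}\,\delta ,
\end{equation}
where $D_1=3\pi^2(C_2\beta+2C_0\beta+8C_1^2K(0)\gamma^2)$ and $D_2=4\pi^4C_1^2K(0)\gamma^2$. This is meaningful when the denominator is positive, which forces $\nu$ to grow in proportion to $\gamma$. The right side is then at least $8\gamma^2\delta/\beta$, so \eqref{eq:8} implies \eqref{eq:fine}.

Condition \eqref{eq:lobe} is not listed among the hypotheses of \cite{BDF}, but it is used in the proof of Lemma 3.4 there. Section \ref{sec:examples} shows that \eqref{eq:fine} can fail without it. Thus we prove the first assertion for all admissible kernels, and the second under the condition that its original proof requires.
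\end{remark}

\section{Proof of main results}\label{sec:proofs}

All three theorems follow from one inequality, which covers the line and the grid together.

\subsection{The sampling inequality}\label{sec:ineq}

Take $\sigma=1$, and let $\Lambda$ be either $\R$ or a grid $\tau\Z$. The letter $C$ denotes constants that depend only on $K,\varepsilon,\beta$, and in particular not on $\Lambda$. Put
\[
\rho(t):=\min\{|t|,\varepsilon\}^2,\qquad b:=\min_{|t|\le\varepsilon}\bigl(-K''(t)\bigr)>\beta .
\]
Taylor's formula on $[-\varepsilon,\varepsilon]$, with $K'(0)=0$, and the bound $K(t)<K(\varepsilon)$ outside this interval give
\begin{equation}\label{eq:peak}
K(t)\le K(0)-\tfrac b2\rho(t)\qquad\text{for all }t .
\end{equation}
In particular $K(0)>b\varepsilon^2/2$. Let $\lambda:=2$ if \eqref{eq:lobe} holds and $\lambda:=4$ otherwise. Fix $R\ge\varepsilon$ such that $|K(t)|<K(\varepsilon)$ for $|t|>R$. We write $h_T$ and $h_{T^c}$ for the restrictions of a measure $h$ to $T$ and to its complement.

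\begin{proposition}\label{prop}
There is $\nu_0$, depending only on $K,\varepsilon,\beta$, with the following property. Let $T\subset\Lambda$ be $\nu$-separated with $\nu\ge\nu_0$. Let $x$ and $\hat x$ be finite signed measures on $T$ and on $\Lambda$, respectively, with $\|\hat x\|\le\|x\|$. Then $h:=\hat x-x$ satisfies $\|h_{T^c}\|\le\|h_T\|$ and
\begin{equation}\label{eq:key}
\varepsilon^2\bigl(\|h_T\|-\|h_{T^c}\|\bigr)+\int\rho\bigl(\operatorname{dist}(t,T)\bigr)\,d|h|(t)\le\frac\lambda\beta\sum_{u\in\Lambda}|(K*h)(u)| .
\end{equation}
\end{proposition}

When $\Lambda=\R$, the sum means the supremum of its finite subsums. The proof uses two lemmas about a single pulse. The first provides a function whose absolute value peaks at the origin; under \eqref{eq:lobe} it is $K$ itself. The second says that two translates of $K$ match any smooth function to first order.

\begin{lemma}\label{lem:peak}
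There is a function $\varphi$, equal either to $K$ or to $K-\frac12K(\cdot-p)-\frac12K(\cdot+p)$ with $p\in\Lambda$ and $0<|p|\le R$, such that $\varphi(0)\ge K(0)$ and
\[
|\varphi(t)|\le\varphi(0)-\tfrac b\lambda\rho(t)\qquad\text{for all }t\in\Lambda .
\]
\end{lemma}

\begin{lemma}\label{lem:taylor}
Let $s$ be the largest point of $\Lambda$ in $[0,\varepsilon]$. Let $f\in\mathcal C^2(\R)$ satisfy $|f|,|f'|,|f''|\le A$ on a set $V\supset[-\varepsilon,\varepsilon]$. Then there are $\alpha_0,\alpha_1$ with $|\alpha_0|,|\alpha_1|\le CA$ and
\[
|f(t)-\alpha_0K(t)-\alpha_1K(t-s)|\le CA\rho(t)\qquad\text{for all }t\in V\cap\Lambda .
\]
\end{lemma}

\subsubsection{Proof of Proposition \ref{prop}}

The first claim follows from
\[
\|x\|\ge\|x+h_T\|+\|h_{T^c}\|\ge\|x\|-\|h_T\|+\|h_{T^c}\| .
\]
Assume $\nu\ge4R$. Partition $\R$ into cells $V_m$ by assigning each point to its nearest delay $t_m$, with ties broken by index. Then $V_m$ contains the points within $\varepsilon$ of $t_m$. Let $S$ be the set $\{0,s,p,-p\}$, with $p:=0$ if $\varphi=K$, and define
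\[
L_m:=\sum_{u\in S}\left|\int_{V_m}K(t-t_m-u)\,dh(t)\right|,\qquad Q_m:=\int_{V_m}\rho(t-t_m)\,d|h|(t).
\]
The sums $L:=\sum_mL_m$ and $Q:=\sum_mQ_m$ are at most $C\|h\|$, hence finite, and $Q$ is the integral in \eqref{eq:key}.

We first show that $L$ controls the error. By Lemma \ref{lem:peak},
\[
L_m\ge\left|\int_{V_m}\varphi(t-t_m)\,dh(t)\right|\ge\varphi(0)\Bigl(|h|(\{t_m\})-|h|(V_m\setminus\{t_m\})\Bigr)+\frac b\lambda Q_m .
\]
Sum over $m$. Since $\varphi(0)\ge b\varepsilon^2/\lambda$ and $\|h_T\|\ge\|h_{T^c}\|$, we obtain
\begin{equation}\label{eq:step1}
\varepsilon^2\bigl(\|h_T\|-\|h_{T^c}\|\bigr)+Q\le\frac\lambda b L ,\qquad\text{and so}\qquad Q\le\frac\lambda bL .
\end{equation}

Next we bound the interference. Let $j\ne m$ and $u\in S$. For $t\in V_m$ we have $|t-t_j|\ge|t_j-t_m|/2$, and therefore $|t-t_j-u|\ge|t_j-t_m|/4$. By the global property, Lemma \ref{lem:taylor} applies to $f(t)=K(t+t_m-t_j-u)$ on $V=V_m-t_m$, with $A=C|t_j-t_m|^{-2}$. Integrating its conclusion against $h$ gives
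\begin{equation}\label{eq:cross}
\left|\int_{V_m}K(t-t_j-u)\,dh(t)\right|\le\frac{C}{|t_j-t_m|^2}\,(L_m+Q_m).
\end{equation}
Since $K$ is even,
\[
\int_{V_j}K(t-t_j-u)\,dh(t)=(K*h)(t_j+u)-\sum_{m\ne j}\int_{V_m}K(t-t_j-u)\,dh(t).
\]
Take absolute values and sum over $j$ and $u\in S$. The points $t_j+u$ are distinct elements of $\Lambda$, and for each $m$ separation gives $\sum_{j\ne m}|t_j-t_m|^{-2}\le\pi^2/(3\nu^2)$. Writing $D$ for the sum in \eqref{eq:key}, we get from \eqref{eq:cross} and \eqref{eq:step1} that
\[
L\le D+C\nu^{-2}(L+Q)\le D+C_*\nu^{-2}L ,
\]
where $C_*$ depends only on $K,\varepsilon,\beta$. Choose $\nu_0\ge4R$ with $C_*\nu_0^{-2}\le1-\beta/b$. Then $L/b\le D/\beta$, and \eqref{eq:step1} becomes \eqref{eq:key}. \qed

\subsubsection{Proof of Lemma \ref{lem:peak}}

If $K\ge-K(\varepsilon)$ on $\Lambda$, take $\varphi=K$. The claim follows from \eqref{eq:peak} and $-K(t)\le K(\varepsilon)\le K(0)-b\varepsilon^2/2$.

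Otherwise \eqref{eq:lobe} fails, so $\lambda=4$. As $K$ is continuous and tends to zero, it attains its minimum $-M<-K(\varepsilon)$ over $\Lambda$ at a point $p$, and $0<|p|\le R$. The second choice of $\varphi$ has $\varphi(0)=K(0)+M$. For $t\in\Lambda$, \eqref{eq:peak} gives
\[
\varphi(t)\le K(t)+M\le\varphi(0)-\tfrac b2\rho(t),\qquad
-\varphi(t)\le M+K(0)-\tfrac b4\bigl(\rho(t-p)+\rho(t+p)\bigr).
\]
One of $|t\pm p|$ is at least $|t|$, so the last expression is at most $\varphi(0)-\frac b4\rho(t)$. \qed

\subsubsection{Proof of Lemma \ref{lem:taylor}}

If $s>0$, then $s>\varepsilon/2$ because $2s\in\Lambda$. Hence $K'(-s)\ge\beta\varepsilon/2$, and we set $\alpha_1:=f'(0)/K'(-s)$. If $s=0$, set $\alpha_1:=0$. In both cases choose $\alpha_0$ so that $w:=f-\alpha_0K-\alpha_1K(\cdot-s)$ vanishes at $0$. Then $|\alpha_0|,|\alpha_1|\le CA$, and $|w|,|w''|\le CA$ on $V$.

This proves the claim for $|t|>\varepsilon$, where $\rho(t)=\varepsilon^2$. Let $|t|\le\varepsilon$. If $s>0$, then $w'(0)=0$ and Taylor's formula gives $|w(t)|\le CAt^2$. If $s=0$, the only such point of $\Lambda$ is $t=0$. \qed

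\subsection{Proof of Theorem \ref{th:exact}}\label{sec:exact}

Rescale so that $\sigma=1$, and take $\Lambda=\R$ and $\nu=\nu_0$. The measure $x$ is feasible for \eqref{eq:tv}. If $\hat x$ is feasible and $\|\hat x\|\le\|x\|$, then $K*h=0$, so both nonnegative terms on the left of \eqref{eq:key} vanish. The second gives $h_{T^c}=0$, and then the first gives $h_T=0$. \qed

\subsection{Proof of Theorem \ref{th:multi}}

Rescale each coordinate. Repeat Sections \ref{sec:ineq} and \ref{sec:exact} with $\Lambda=\R^d$, $\lambda=4$, the maximum norm, and $K(\varepsilon e_1)$ in place of $K(\varepsilon)$. Let $b$ be the minimum of $-\partial_i^2K(z)$ over all $i$ and all $|z|\le\varepsilon$. Three steps depend on the dimension.

First, \eqref{eq:peak} still holds. On the cube $|z|\le\varepsilon$, the kernel is even and concave in each variable separately, so replacing a coordinate by zero does not decrease it. Keeping only a coordinate of largest modulus gives $K(z)\le K(0)-\frac b2|z|^2$. Outside the cube, $K(z)<K(\varepsilon e_i)\le K(0)-\frac b2\varepsilon^2$ for some $i$. The proof of Lemma \ref{lem:peak} now applies as written.

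Second, in Lemma \ref{lem:taylor} and in the set $S$, replace $s$ by the $d$ points $\varepsilon e_i$. By evenness, $\nabla K(-\varepsilon e_i)$ is a multiple of $e_i$, and the multiplier is at least $\beta\varepsilon$. Thus $K$ and its translates $K(\cdot-\varepsilon e_i)$ match $f(0)$ and $\nabla f(0)$ with coefficients at most $CA$. The remainder is bounded as before.

Third, \eqref{eq:cross} holds with $|t_j-t_m|^{-d-1}$ in place of $|t_j-t_m|^{-2}$. Open cubes of side $\nu$ centered at the delays are disjoint, so at most $(2r/\nu+1)^d$ delays lie within distance $r$ of $t_m$. Summing over dyadic shells gives $\sum_{j\ne m}|t_j-t_m|^{-d-1}\le C\nu^{-d-1}$. This again tends to zero as $\nu$ grows, which is all that the choice of $\nu_0$ requires. \qed

\subsection{Proof of Theorem \ref{th:robust}}\label{sec:robust}

Identify a sequence $z$ with the measure $\sum_kz[k]\delta_{k/(N\sigma)}$ on $\Lambda=(N\sigma)^{-1}\Z$. Then $(K_\sigma*z)[k]=(K*z)(k/(N\sigma))$, and the rescaled set of delays, still called $T$, is $\nu$-separated at scale $1$.

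Both $x$ and $\hat x$ are feasible for \eqref{eq:l1}. Hence $\|\hat x\|\le\|x\|$, and the sum in \eqref{eq:key} is at most $2\delta$. We have $\varepsilon^2\ge\gamma^{-2}$, and $\rho(\operatorname{dist}(t,T))\ge\gamma^{-2}$ for $t\in\Lambda\setminus T$. The left side of \eqref{eq:key} is therefore at least $\gamma^{-2}\|h_T\|$, and
\[
\|\hat x-x\|_1\le2\|h_T\|\le\frac{4\lambda\gamma^2}{\beta}\,\delta .
\]
This is \eqref{eq:8} when $\lambda=2$ and \eqref{eq:16} when $\lambda=4$. \qed

\begin{remark}
If $\nu$ is allowed to grow with $\gamma$, as it does in \cite{BDF}, Lemma \ref{lem:taylor} can be skipped. Bounding the integral in \eqref{eq:cross} by $C|t_j-t_m|^{-2}|h|(V_m)$ and using \eqref{eq:step1} gives
\[
\frac{b}{2\lambda\gamma^2}\|h\|\le L\le2\delta+C\nu^{-2}\|h\| .
\]
This already yields \eqref{eq:16}, and \eqref{eq:8} under \eqref{eq:lobe}, once $\nu/\gamma$ exceeds a constant depending on $K,\varepsilon,\beta$.
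\end{remark}

\section{Examples}\label{sec:examples}

One family of kernels shows that both constants in Theorem \ref{th:robust} are sharp, and that \eqref{eq:fine} needs the side lobe condition. Let $0<\varepsilon<1/2$. Let $B$ be a smooth even function that equals $1-t^2$ on $[-\varepsilon,\varepsilon]$, is nonincreasing on $[0,\infty)$, and vanishes for $|t|\ge1/2$. For real $r\ne0$ with $\max\{r,r^2\}<1-\varepsilon^2$, put
\[
K(t):=\sum_{j\in\Z}r^{|j|}B(t-j).
\]
This kernel is admissible for every $0<\beta<2$, also in the sense of \cite{BDF}. Take $N=\sigma=1$, so that $\gamma=1/\varepsilon$ and $K[k]=r^{|k|}$. Let $\one_j$ be the sequence equal to $1$ at $j$ and $0$ elsewhere. Then
\[
g:=\frac{(1+r^2)\one_0-r(\one_1+\one_{-1})}{1-r^2}\qquad\text{satisfies}\qquad K*g=\one_0 .
\]
Choose $x:=2\delta g[0]\one_0$ and $n:=-\delta g$. The signal is a single spike, so it is separated for every $\nu$.

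We claim that $\hat x:=x-2\delta g$ solves \eqref{eq:l1}. It is feasible, since $K*\hat x=y-\delta\one_0$. Put $\chi[k]:=(\operatorname{sgn}r)^k$ and $a:=\sum_j|r|^{|j|}$. Then $\langle\chi,K*z\rangle=a\langle\chi,z\rangle$ for all $z\in\ell_1(\Z)$, and $\langle\chi,\hat x\rangle=\|\hat x\|_1$. Hence every feasible $z$ satisfies
\[
a\|z\|_1\ge\langle\chi,K*z\rangle\ge\langle\chi,y\rangle-\delta=\langle\chi,K*\hat x\rangle=a\|\hat x\|_1 ,
\]
which proves the claim. We do not assert that $\hat x$ is the only solution; neither Theorem \ref{th:robust} nor the proof in \cite{BDF} selects among solutions. Its error is
\[
\|\hat x-x\|_1=2\delta\|g\|_1=2\delta\,\frac{1+|r|}{1-|r|}.
\]

For $r>0$ the kernel satisfies \eqref{eq:lobe}. Letting $\beta\uparrow2$, $r\uparrow1-\varepsilon^2$ and then $\varepsilon\downarrow0$, the ratio of the error to $\gamma^2\delta/\beta$ tends to $8$. For $r<0$ we may instead let $r^2\uparrow1-\varepsilon^2$, and the ratio tends to $16$. For instance, $\varepsilon=1/3$, $\beta=9/5$ and $r=-12/13$ give an error of $50\delta$, whereas the right side of \eqref{eq:fine} tends to $40\delta$ as $\nu\to\infty$.

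\section{Conclusions}\label{sec:conclusions}

Robust and exact recovery of a stream of pulses both follow from inequality \eqref{eq:key}. Its proof needs only the triangle inequality, Taylor's formula and a convergent series, and it reads at most four samples of $K*h$ for each pulse. The error constants cannot be improved over the classes of kernels considered.

We have not tried to make $\nu_0$ small. For explicit separation constants for particular pulses, such as the Gaussian, certificate constructions like that of \cite{BF} remain the appropriate tool.

\end{document}
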